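\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{stmt}[theorem]{}
\newtheorem*{maintheorem}{Theorem}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gfd}{gfd}
\newcommand{\R}{\mathbf{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}

\title{Optimal $\SL_2$-subgroups of classical groups:\\
an elementary proof of the good filtration property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

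\begin{abstract}
Let $G$ be a special linear, symplectic or special orthogonal group over an
algebraically closed field of characteristic $p>0$, with $p$ odd in the last
two cases. Hague and McNinch proved that a $G$-module with a good filtration
still has one after restriction to an optimal $\SL_2$-subgroup.

We prove this by a single induction over line bundles on the flag variety,
valid for all classical types. It needs neither the tensor product theorem for
good filtrations nor the $G$-module structure of the exterior powers of the
natural representation. As a supplement, we obtain the same result for spin
groups in every odd characteristic.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and connected
reductive groups $H\subset G$ over $k$. A \emph{good filtration} of a
$G$-module is an exhaustive ascending filtration whose layers are induced
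modules $\nabla_G(\lambda)$. If every $G$-module with a good filtration also has
one as an $H$-module, then $(G,H)$ is called a \emph{Donkin pair}, and $H$ a
\emph{good filtration subgroup}.

The basic examples are Levi subgroups and the diagonal in $H\times H$. The
second example is the \emph{tensor product theorem}, which was proved under
restrictions by Wang \cite{wang} and Donkin \cite{donkin}, and in general by
Mathieu \cite{mathieu}. Brundan \cite{brundan} and van der Kallen \cite{vdK}
added the centralizers of graph automorphisms and, for odd $p$, of involutions.
Hague and McNinch then considered the \emph{optimal} $\SL_2$-subgroups of Seitz
\cite{seitz} and McNinch \cite{mcninch}. By a \emph{classical group} we mean
$\SL(V)$ or, when $p>2$, one of $\Sp(V)$ and $\SO(V)$.

\begin{maintheorem}[{\cite[Theorem 4.1.2]{HM}}]
Every optimal $\SL_2$-subgroup of a classical group is a good filtration
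subgroup.
\end{maintheorem}

The proof in \cite{HM} rests on a criterion involving the exterior algebra of
$V$ \cite[3.2.6]{HM}; compare \cite[Lemma 3.2]{brundan}, and see \cite{AH} for a
later use. To establish that criterion, one chooses generators for the monoid of
dominant weights in each of the four types. One then expresses the corresponding
induced modules through exterior powers, using \cite{AJ} and further results for
type $D$. The other weights are reached by the tensor product theorem, following
\cite[3.5.4]{donkin}.

These steps serve to show that certain kernels have good filtrations for $G$.
The point of this note is that much less is needed. We map
$\ext^mV\otimes k_\mu$ onto $k_\lambda$ as a module for a Borel subgroup. It is
enough that the cohomology of the kernel on the flag variety have good
filtration dimension at most \emph{one} for $H$, rather than zero. With this
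extra degree of room, the kernel can be handled by inspecting its weights. The
inputs are Kempf's vanishing theorem, the cohomology of $\mathbf P^1$, and the
$\Ext$-criterion for good filtrations.

Several ingredients are borrowed. The treatment of exterior powers for $\SL_2$
in \ref{small-weights} is that of \cite[3.4.3]{HM}. Reaching a dominant weight
by adding a fundamental one is Donkin's strategy. Filtering by line bundles and
discarding those of degree $-1$ on a $\mathbf P^1$ goes back to
\cite{wang,donkin}. Good filtration dimension is due to Friedlander and Parshall
\cite{FP}.

We recall the standard tools in \S\ref{sec:prelim}. The induction is carried out
in \ref{induction}, and the theorem is deduced in \S\ref{sec:main-classical}.
The final subsection \S\ref{sec:spin} is a supplement on which the theorem does
not depend. It treats $\Spin(V)$ for every odd $p$, whereas
\cite[Theorem 4.1.4]{HM} assumes $p>\binom{r+1}{2}$ in type $B_r$ and
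$p>\binom r2$ in type $D_r$. We do not address the results of \cite{HM} on
exceptional groups.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Induced modules}

Modules are rational and, except in the definition of a Donkin pair, finite
dimensional. Let $T\subset B\subset G$ be a maximal torus and a Borel subgroup,
the roots of $B$ being negative. A weight $\nu$ defines a one dimensional
$B$-module $k_\nu$, and $\nabla_G(\lambda)=\ind_B^Gk_\lambda$ for dominant
$\lambda$. A simple root $\beta$ defines a minimal parabolic subgroup
$P_\beta\supset B$.

For a $B$-module $N$, write $\R(N)=R\ind_B^GN$. This is an object of the derived
category of $G$-modules; its cohomology is that of the vector bundle on $G/B$
associated with $N$. The functor $\R$ takes short exact sequences to exact
triangles.

\begin{stmt}\label{bundles}
Let $\beta$ be a simple root.
\begin{enumerate}[(a)]
\item If $\lambda$ is dominant and $A$ is a $G$-module, then
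 $\R(A\otimes k_\lambda)\simeq A\otimes\nabla_G(\lambda)$.
\item If $\pair\nu\beta=-1$ and $A$ is a $P_\beta$-module, then
 $\R(A\otimes k_\nu)=0$.
\item If $\pair\nu\beta=-2$, then $\R(k_\nu)\simeq\R(k_{\nu+\beta})[-1]$.
\end{enumerate}
\end{stmt}

\begin{proof}
Part (a) combines the tensor identity with Kempf's vanishing theorem
\cite[I.4.8, II.4.5]{RAG}. For the rest, induce first to $P_\beta$, where
$P_\beta/B\simeq\mathbf P^1$, and use \cite[II.5.2]{RAG}. In (b),
$R\ind_B^{P_\beta}k_\nu=0$, and the tensor identity applies to $A$. In (c),
$R\ind_B^{P_\beta}k_\nu=k_{\nu+\beta}[-1]$ and
$R\ind_B^{P_\beta}k_{\nu+\beta}=k_{\nu+\beta}$.
\end{proof}

Call $\nu$ \emph{almost dominant} if $\pair\nu\beta\ge-1$ for every simple root
$\beta$. By (b), such a weight either is dominant or has $\R(k_\nu)=0$.

\subsection{Good filtration dimension}

Let $H$ be a connected reductive group, with Weyl modules $\Delta_H(\gamma)$.
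For a bounded complex $C$ of $H$-modules, put
\[
 \gfd_H C=\sup\{\,i : \Ext^i_H(\Delta_H(\gamma),C)\ne0
 \text{ for some dominant }\gamma\,\},
\]
with $\sup\emptyset=-\infty$. Note that $\gfd_H(C[-1])=\gfd_H C+1$.

\begin{stmt}\label{gfd}
\begin{enumerate}[(a)]
\item An $H$-module $M$ has a good filtration if and only if $\gfd_HM\le0$.
\item For an exact triangle $C'\to C\to C''\to C'[1]$ we have
\[
 \gfd_HC\le\max(\gfd_HC',\gfd_HC''),\qquad
 \gfd_HC''\le\max(\gfd_HC,\ \gfd_HC'-1).
\]
\item Every $H$-module $M$ has $\gfd_HM<\infty$.
\end{enumerate}
\end{stmt}

\begin{proof}
Part (a) is Donkin's criterion \cite[II.4.16]{RAG}, and (b) is the long exact
sequence for $\Ext$. In (c) we may take $M$ simple, of highest weight $\gamma$.
Then $M\subset\nabla_H(\gamma)$, and so
$\gfd_HM\le\max(0,1+\gfd_H(\nabla_H(\gamma)/M))$. The composition factors of the
quotient have smaller highest weights, so induction on $\gamma$ applies.
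\end{proof}

By (a), good filtrations pass to direct summands. By refining filtrations, one
sees that $(G,H)$ is a Donkin pair as soon as each $\nabla_G(\lambda)$ has a
good filtration for $H$.

\subsection{Optimal $\SL_2$-subgroups}

Suppose that $p$ is good for $G$, and let $X\in\Lie(G)$ be nilpotent. A
cocharacter $\tau$ is \emph{associated} with $X$ if
$\operatorname{Ad}(\tau(t))X=t^2X$ and $\tau$ takes values in the derived group
of the centralizer of some maximal torus of $C_G(X)$. A homomorphism
$\phi:\SL_2\to G$ is \emph{optimal} if its restriction to the diagonal torus is
associated with
$X=d\phi\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The image of
such a $\phi$ is an \emph{optimal $\SL_2$-subgroup}.

We need only the following standard description \cite[\S\S5.3--5.4]{nil}. If $G$
is classical and $\tau$ is associated with $X$, then the weights of $\tau$ on
$V$ consist of one string $n,n-2,\dots,-n$ for each Jordan block of $X$ of size
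$n+1$.

\section{The groups of interest}

\subsection{Weights of classical groups}
\label{sec:weights}

Let $G$ be classical. We ignore $\SO(V)$ for $\dim V\le2$, which is a torus, and
we write weights as $\nu=\sum_{i=1}^r\nu_i\eps_i$ in the usual way.

For $\SL(V)$ we have $r=\dim V$, and the weights of $V$ are
$\eps_1,\dots,\eps_r$, with sum zero. In the other cases the weights of $V$ are
the $\pm\eps_i$, together with $0$ if $\dim V$ is odd. All have multiplicity
one. The simple roots are $\alpha_i=\eps_i-\eps_{i+1}$ for $1\le i<r$, with
$\pair\nu{\alpha_i}=\nu_i-\nu_{i+1}$, and, if $G\ne\SL(V)$, one more root
$\alpha$:
\[
\begin{array}{c|ccc}
 G&\Sp_{2r}&\SO_{2r+1}&\SO_{2r}\\ \hline
 \alpha&2\eps_r&\eps_r&\eps_{r-1}+\eps_r\\
 \pair\nu\alpha&\nu_r&2\nu_r&\nu_{r-1}+\nu_r
\end{array}
\]
Put $L=0$ if $G=\SL(V)$. Otherwise let $L\subset V$ be the sum of the weight
spaces for $-\eps_1,\dots,-\eps_r$. Then $L$ is stable under $B$ and under each
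$P_{\alpha_i}$ with $i<r$. For $I\subset\{1,\dots,r\}$, write
$\eps_I=\sum_{i\in I}\eps_i$.

The \emph{size} $|\nu|$ of a weight is the least number of weights of $V$, with
repetitions allowed, whose sum is $\nu$. There are finitely many weights of each
size. A \emph{partition} is a weight $\eta$ written with integer coordinates
$\eta_1\ge\dots\ge\eta_r\ge0$; partitions are dominant.

Conversely, any given dominant weight $\lambda$ may be written as a partition
with $|\lambda|=\sum\lambda_i$. For $\SL(V)$, normalize so that $\lambda_r=0$.
For $\SO_{2r}$ with $\lambda_r<0$, first exchange the names of $\eps_r$ and
$-\eps_r$, and define $L$ accordingly. This changes neither $B$ nor the size of
any weight.

\begin{stmt}\label{subtract}
Let $\eta$ be a partition and let $\nu=\eta-\eps_I$. Then either $\nu$ is almost
dominant, or $\pair\nu\alpha=-2$ and $\nu+\alpha$ is an almost dominant weight
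of the form $\eta-\eps_{I'}$ with $I'\subsetneq I$.
\end{stmt}

\begin{proof}
We have $\nu_i-\nu_{i+1}\ge-1$. Also $\nu_i\ge-1$, with equality only if
$i\in I$. By the table, $\nu$ is therefore almost dominant unless $G$ is
orthogonal and $\nu_i=-1$ for each $\eps_i$ occurring in $\alpha$. In that case
$\pair\nu\alpha=-2$, and adding $\alpha$ removes these one or two indices from
$I$. The resulting weight pairs to $0$ with $\alpha^\vee$, and to at least $-1$
with each $\alpha_i^\vee$.
\end{proof}

\subsection{Restricting induced modules of a classical group}

\begin{stmt}\label{induction}
Let $G$ be classical, and let $H\to G$ be a homomorphism from a connected
reductive group. Suppose that $\ext^mV\otimes M$ has a good filtration for every
$m$ and every $H$-module $M$ with a good filtration. Then each
$\nabla_G(\lambda)$ has a good filtration as an $H$-module.
\end{stmt}

\begin{proof}
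For a $B$-module $N$ put $\delta(N)=\gfd_H\R(N)$, and write
$\delta(\nu)=\delta(k_\nu)$. By \ref{bundles}(a) and \ref{gfd}(a), we must show
that $\delta(\lambda)\le0$ for all dominant $\lambda$.

Suppose not. Among the counterexamples of least size, choose $\lambda$ with
$D=\delta(\lambda)$ largest; this is possible by \ref{gfd}(c). Then $D\ge1$ and
$\lambda\ne0$. For every almost dominant $\nu$,
\begin{equation}\label{eq:hyp}
 \delta(\nu)\le0\ \text{ if }|\nu|<|\lambda|,\qquad\qquad
 \delta(\nu)\le D\ \text{ if }|\nu|\le|\lambda|.
\end{equation}

Write $\lambda$ as a partition with $|\lambda|=\sum\lambda_i$, let $m$ be its
number of nonzero parts, and put $\mu=\lambda-(\eps_1+\dots+\eps_m)$. This is a
partition with $|\mu|\le|\lambda|-m$. By \eqref{eq:hyp}, $\nabla_G(\mu)$ has a
good filtration for $H$. Hence \ref{bundles}(a) and the hypothesis on $V$ give
\begin{equation}\label{eq:middle}
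 \delta(\ext^mV\otimes k_\mu)=\gfd_H(\ext^mV\otimes\nabla_G(\mu))\le0 .
\end{equation}

The $B$-module $\ext^mV$ is filtered with layers
$\ext^bL\otimes\ext^{m-b}(V/L)$, the top one being $\ext^m(V/L)$. Refine this by
filtering each $\ext^{m-b}(V/L)$ with one dimensional layers. Their weights have
the form $\eps_J$ with $\#J\le m-b$, and for $b=0$ the highest weight
$\eps_1+\dots+\eps_m$ comes at the top. We obtain an exact sequence of
$B$-modules
\begin{equation}\label{eq:ses}
 0\to K\to\ext^mV\otimes k_\mu\to k_\lambda\to0
\end{equation}
in which $K$ is filtered by modules
\[
 N=\ext^bL\otimes k_\eta,\qquad \eta=\mu+\eps_J,\qquad b+\#J\le m .
\]

We claim that $\delta(N)\le D$. Since $\mu$ is a partition,
$\eta_i-\eta_{i+1}\ge-1$ for all $i<r$. If equality holds for some $i$, then
$\R(N)=0$ by \ref{bundles}(b), because $\ext^bL$ is a $P_{\alpha_i}$-module.

Otherwise $\eta$ is a partition. Filter $N$ by modules $k_\nu$, where
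$\nu=\eta-\eps_I$ and $\#I=b$. Here $|\nu|\le|\mu|+\#J+\#I\le|\lambda|$. If
$\nu$ is almost dominant, then $\delta(\nu)\le D$ by \eqref{eq:hyp}. If it is
not, then \ref{subtract} shows that $\pair\nu\alpha=-2$ and that $\nu+\alpha$ is
almost dominant, of size at most $|\mu|+\#J+\#I'<|\lambda|$. So
\ref{bundles}(c) and \eqref{eq:hyp} give
\[
 \delta(\nu)=\delta(\nu+\alpha)+1\le1\le D .
\]
The claim now follows from \ref{gfd}(b), and so does $\delta(K)\le D$.

Finally, apply the second inequality of \ref{gfd}(b) to \eqref{eq:ses}, using
\eqref{eq:middle}. We get $D=\delta(\lambda)\le\max(0,D-1)$, contrary to
$D\ge1$.
\end{proof}

\subsection{Some modules for $\SL_2$}

Let $E$ be the natural module for $\SL_2$, and identify weights with integers,
so that $\nabla(n)=\Sym^nE$. Let $\TT$ be the class of direct summands of finite
direct sums of tensor powers $E^{\otimes j}$, $j\ge0$. It is closed under direct
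sums, direct summands, tensor products and duals.

\begin{stmt}\label{multiplier}
If $A\in\TT$ and the $\SL_2$-module $M$ has a good filtration, then so does
$A\otimes M$.
\end{stmt}

\begin{proof}
It suffices to take $A=E$ and $M=\nabla(n)$. Multiplication of polynomials gives
an exact sequence
$0\to\nabla(n-1)\to E\otimes\nabla(n)\to\nabla(n+1)\to0$, where $\nabla(-1)=0$.
\end{proof}

\begin{stmt}\label{small-weights}
Let $W$ be an $\SL_2$-module whose weights are all less than $p$. Then $W$ is a
direct sum of simple modules $\nabla(n)$ with $n<p$, and $\ext^mW\in\TT$ for
every $m$.
\end{stmt}

\begin{proof}
For $n<p$ the module $\nabla(n)$ is simple, hence is also a Weyl module. There
are no extensions between these modules, by \ref{gfd}(a), and the first
assertion follows.

The exterior algebra turns direct sums into tensor products, so we may now take
$W=\nabla(n)$. For $j<p$, averaging over the symmetric group splits $\Sym^j$ and
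$\ext^j$ off the $j$-th tensor power. Thus $W\in\TT$, and $\ext^mW\in\TT$ for
$m<p$. If $m\ge p$, then $m\ge\dim W$, so $\ext^mW$ is zero or the trivial
module.
\end{proof}

\section{Main results}

\subsection{Optimal $\SL_2$-subgroups of classical groups}
\label{sec:main-classical}

\begin{theorem}\label{main}
If $G$ is a classical group and $S\subset G$ is an optimal $\SL_2$-subgroup,
then $(G,S)$ is a Donkin pair.
\end{theorem}

\begin{proof}
Let $S$ be the image of the optimal homomorphism $\phi$, and let
$X=d\phi\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. As $d\phi$
respects $p$-th powers, $X^p=0$ on $V$. So the Jordan blocks of $X$ have size at
most $p$, and the weights of $\SL_2$ on $V$ are less than $p$. By
\ref{small-weights} and \ref{multiplier}, the hypothesis of \ref{induction}
holds for $\phi$. Hence every $\nabla_G(\lambda)$ has a good filtration for
$\SL_2$.

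If $S\ne1$, then $V$ has a summand $\Sym^nE$ with $0<n<p$, so $\SL_2\to S$ is a
central isogeny. A good filtration of an $S$-module for $\SL_2$ is therefore a
good filtration for $S$.
\end{proof}

\subsection{Optimal $\SL_2$-subgroups of spin groups}
\label{sec:spin}

Let $p>2$. For a nondegenerate quadratic space $U$, let $\Sigma(U)$ be the spin
module, of dimension $2^{\lfloor\dim U/2\rfloor}$. When $\dim U$ is even, this
is the sum of the two half-spin modules. A homomorphism from a simply connected
semisimple group to $\SO(U)$ lifts uniquely to $\Spin(U)$, and so gives an
action on $\Sigma(U)$. We use two facts from the Clifford algebra construction
\cite{chevalley}.
\begin{enumerate}[(i)]
\item $\Sigma(U'\perp U'')$ is $\Sigma(U')\otimes\Sigma(U'')$, or two copies of
 it when both dimensions are odd.
\item If $U=W\oplus W^*$ with both summands isotropic, then
 $\Sigma(U)\simeq\ext^\bullet W\otimes\det^{-1/2}$ as a module for the preimage
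 of $\GL(W)$ in $\Spin(U)$.
\end{enumerate}
The next proof uses the commuting actions of $\SL_2$ and a symplectic group on
an exterior algebra, which are familiar from Howe duality; see \cite{AR}.

\begin{stmt}\label{spin-module}
If $\SL_2\to\SO(V)$ is a homomorphism whose weights on $V$ are less than $p$,
then $\Sigma(V)\in\TT$.
\end{stmt}

\begin{proof}
By \ref{small-weights}, $V$ is the orthogonal sum of its isotypic components
$\nabla(n)\otimes Q_n$. The multiplicity space $Q_n$ carries a nondegenerate
form, symmetric for even $n$ and alternating for odd $n$. Choose an orthogonal
basis of $Q_n$ in the first case, and complementary Lagrangians in the second.
This exhibits $V$ as an orthogonal sum of modules $\nabla(2d)$ with $2d<p$ and a
module $W\oplus W^*$ as in (ii). By (i), (ii) and \ref{small-weights}, it
suffices to show that $\Sigma_d=\Sigma(\nabla(2d))$ lies in $\TT$ for $2d<p$. We
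use induction on $d$, starting from $\Sigma_0=k$.

For $d\ge1$, the modules $E$ and $Y=\nabla(2d-1)$ are symplectic, so
$\SL_2\times\SL_2$ acts orthogonally on $U=E\otimes Y$. The two weight spaces of
the first factor in $U$ are isotropic. By (ii), the weight $j$ space of the
first factor in $\Sigma(U)$ is therefore $\ext^{d+j}Y$, as a module for the
second factor. These weights satisfy $|j|\le d<p$, so by \ref{small-weights}
\[
 \Sigma(U)\simeq\bigoplus_{j=0}^d\nabla(j)\boxtimes M_j
\]
for some modules $M_j$ of the second factor. Taking weight $j$ spaces shows that
$M_j$ is a direct summand of $\ext^{d+j}Y$. Hence $M_j\in\TT$, and
$\Sigma(U)\in\TT$ for the diagonal $\SL_2$.

For the diagonal action, the weights of $U$ are at most $2d<p$, so
$U=\nabla(2d)\perp\nabla(2d-2)$. Thus $\Sigma_d\otimes\Sigma_{d-1}\in\TT$ by
(i). Since $\dim\Sigma_{d-1}=2^{d-1}$ is prime to $p$, the trace splits $k$ off
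$\Sigma_{d-1}\otimes\Sigma_{d-1}^*$. So $\Sigma_d$ is a direct summand of
$(\Sigma_d\otimes\Sigma_{d-1})\otimes\Sigma_{d-1}^*$, which lies in $\TT$ by
induction.
\end{proof}

\begin{theorem}
Let $p>2$ and $\dim V\ge3$. If $S$ is an optimal $\SL_2$-subgroup of
$G=\Spin(V)$, then $(G,S)$ is a Donkin pair.
\end{theorem}

\begin{proof}
The isogeny $G\to\SO(V)$ is central and separable, so it preserves optimality.
As in Theorem \ref{main}, the weights of $\SL_2$ on $V$ are less than $p$. It
suffices to show that $\delta(\lambda)\le0$ for all dominant $\lambda$, where
$\delta=\gfd_{\SL_2}\R$. If $\lambda$ has integer coordinates, then
$\nabla_G(\lambda)$ is an induced module for $\SO(V)$, and Theorem \ref{main}
applies.

For the remaining weights we use induction on the dominance order. Renaming as
in \S\ref{sec:weights} if necessary, write $\lambda=\mu+\varpi$, where $\mu$ is
a partition and $\varpi=\frac12(\eps_1+\dots+\eps_r)$. Let $A$ be the spin or
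half-spin summand of $\Sigma(V)$ with highest weight $\varpi$. By
\ref{spin-module} and \ref{multiplier},
\[
 \delta(A\otimes k_\mu)=\gfd_{\SL_2}(A\otimes\nabla_G(\mu))\le0 .
\]
Since $\varpi$ is minuscule, the weights of the kernel $K$ of
$A\otimes k_\mu\to k_\lambda$ are almost dominant. They are also smaller than
$\lambda$, so $\delta(K)\le0$ by induction. Now \ref{gfd}(b) gives
$\delta(\lambda)\le0$.
\end{proof}

\end{document}
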